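\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill $\diamond$ \medskip}

\newcommand{\F}{\mathcal F}
\newcommand{\Pat}{\mathcal P}
\newcommand{\PSPACE}{{\sf PSPACE}}

\title{Waiter-Client games are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the complexity of positional games in the Waiter-Client convention, the last of the classical conventions for which it was unknown. Deciding the winner is \PSPACE-complete, as conjectured in 2011 by Csernenszky, Martin and Pluh\'ar. This holds for every bias, and even if the winning sets have size $O(\log\log n)$ on a board of size $n$. The unbiased game is known to be fixed-parameter tractable in the size of the winning sets. Under the Exponential Time Hypothesis, our reduction shows that the dependence on this parameter is at least triple exponential. We also deduce that the domination game in which Staller makes the offers is \PSPACE-complete on split and bipartite graphs.
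\end{abstract}

\section{Introduction}

The theory of positional games goes back to Hales and Jewett~\cite{HJ} and to Erd\H{o}s and Selfridge~\cite{ES}, and is surveyed in the books~\cite{beck,HKSS}. Such a game is given by a hypergraph $(X,\F)$, where $X$ is the {\it board} and the members of $\F$ are the {\it winning sets}. Two players share out the vertices of the board, and a {\it convention} says how they do so and who wins. In four conventions, the players take turns to claim one vertex. Both try to fill a winning set first ({\it Maker-Maker}), or one tries to fill a winning set and the other to prevent it ({\it Maker-Breaker}), or these goals are reversed ({\it Avoider-Avoider} and {\it Avoider-Enforcer}). Beck~\cite{beck02} added two conventions in which a player called Waiter repeatedly offers two vertices, and her opponent, Client, keeps one and leaves her the other. In the {\it Client-Waiter} convention, Client tries to fill a winning set. In the {\it Waiter-Client} convention, originally named Picker-Chooser, Waiter tries to force him to fill one.

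The basic algorithmic question about a convention is how hard it is to find the winner. For Maker-Breaker games, Schaefer~\cite{schaefer} proved that the problem is \PSPACE-complete. It remains so for winning sets of size $6$~\cite{RW} and even $4$~\cite{galliot}, whereas it is polynomial for size $3$~\cite{GGS}. Maker-Maker games are \PSPACE-complete~\cite{byskov}, again already for size $4$~\cite{galliot,GS}, and so are the two avoidance conventions~\cite{GO}. The domination game has served as a test case for comparing conventions. Its Maker-Breaker version was introduced in~\cite{MBD}, and its Maker-Maker version was studied by Duch\^ene, Dumas, Oijid, Parreau and R\'emila~\cite{MMD}. Both are \PSPACE-complete on split and bipartite graphs and tractable on forests, but the two solutions for forests have little in common. This shows how much of an analysis can be lost when the convention changes.\\

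Beck's two conventions have been harder to classify. Csernenszky, Martin and Pluh\'ar~\cite{CMP} proved that both are {\sf NP}-hard and conjectured that both are \PSPACE-complete. Gledel, Oijid, Tavenas and Thomass\'e~\cite{GOTT} confirmed this for Client-Waiter games, with winning sets of size $6$. They also showed that Waiter-Client games behave unlike all the others: they are fixed-parameter tractable in the {\it rank}, that is, the largest size of a winning set. To our knowledge, {\sf NP}-hardness has remained the best lower bound for this convention.

In this paper, we prove that Waiter-Client games are \PSPACE-complete. The result covers every {\it bias} $b\geq 1$, where Waiter offers $b+1$ vertices and Client keeps one. Moreover, although the unbiased game is polynomial for each constant rank, hardness already appears at rank $O(\log\log |X|)$. Two lower bounds in terms of the rank $K$ follow. Under the Exponential Time Hypothesis, the winner cannot be found in time $2^{2^{2^{o(K)}}}$ times a polynomial. Unconditionally, Waiter may need $2^{2^{\Omega(K)}}$ rounds to win.

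The difficulty is that Waiter decides both which vertices are offered together and in which order. She can ask for Client's decisions before making her own, and she can sacrifice one part of the board to gain vertices in another. For instance, $2^K$ disjoint winning sets of size $K$ already let her win the unbiased game. We deal with the order by making each of her choices include a guess of an earlier answer. This is done in an auxiliary game that resembles the game {\sc Paired SAT} of~\cite{GOTT}, with the roles of the players exchanged. We deal with sacrifices by a binary tree through which Client can point at a place where Waiter has cheated. Reducing a dispute to a local check by bisection is a familiar idea from refereed games~\cite{FK}. Here Client only has to record the depth of the dispute, which is why the rank is doubly logarithmic.\\

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:question}, we introduce the auxiliary game and prove that it is \PSPACE-hard. Section~\ref{sec:blocks} studies the blocks from which our hypergraphs are made. The reduction and its consequences, including the one for the domination game, are presented in Section~\ref{sec:hard}. The strategies that justify the reduction are given in Section~\ref{sec:proof}.

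\section{Preliminaries}\label{sec:prelim}

\subsection{Standard definitions}

All hypergraphs are finite and are given by the list of their vertices and winning sets. We write $|H|$ for the size of this description. A hypergraph is {\em $K$-uniform} if all its winning sets have size $K$. In a graph, $N[v]$ is the set formed by $v$ and its neighbors, and a set of vertices is {\em dominating} if it meets $N[v]$ for every $v$. A graph is {\em split} if its vertices can be partitioned into a clique and an independent set. The {\em depth} of a node in a rooted tree is its distance to the root. The symbol $\oplus$ denotes addition modulo $2$.

Our reduction starts from the following theorem, which is the only outside result that we use.

\begin{theorem}[\cite{SM}]\label{thm:qbf}
Given a formula $\varphi$ in conjunctive normal form with at most three literals per clause, it is \PSPACE-complete to decide whether $\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\varphi$ is true.
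\end{theorem}

The Exponential Time Hypothesis~\cite{IP} implies that {\sc 3-SAT} on $n$ variables cannot be solved in time $2^{o(n)}$.

\subsection{The Waiter-Client game}

Throughout the paper, $b\geq 1$ is a fixed integer and $q=b+1$. Constants hidden in asymptotic notation may depend on $b$.

The {\em Waiter-Client game with bias $b$} is played on a hypergraph $H=(X,\F)$. In each round, Waiter selects a set of $q$ unclaimed vertices, called the {\em offer}. Client takes one of them and Waiter gets the others. If fewer than $q$ vertices remain, they go to Waiter. Waiter wins if Client owns all the vertices of some winning set, and Client wins otherwise. In the hypergraphs that we construct, $|X|$ is a multiple of $q$, so every vertex is eventually offered.

A play has at most $|X|$ rounds, so the game tree can be explored in polynomial space. Hence deciding the winner is in \PSPACE.

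The unbiased game ($b=1$) is often defined with Waiter trying to fill a winning set herself. This makes no difference, since choosing which of two vertices to keep is the same as choosing which one to leave.

\begin{observation}\label{obs:swap}
Let $b=1$ and let $|X|$ be even. Waiter can force Client to own a winning set if and only if she can ensure that she owns one herself.
\end{observation}

\section{The question game}\label{sec:question}

We first isolate the problem caused by Waiter's control of the order of play.

\begin{definition}
An instance of the {\em question game} consists of $N$ {\em questions} and a set $\Pat$ of {\em patterns}. A pattern assigns a pair $(m,a)\in\{0,1\}^2$ to each of five distinct questions. In each of $N$ rounds, Falsifier {\em asks} a question $Q$ that has not been asked before and gives it a {\em mode} $m(Q)\in\{0,1\}$. Satisfier then gives it an {\em answer} $a(Q)\in\{0,1\}$. Falsifier wins if the final assignment $Q\mapsto (m(Q),a(Q))$ extends a pattern, and Satisfier wins otherwise.
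\end{definition}

\begin{lemma}\label{lem:question}
From a formula $\psi=\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\varphi$ as in Theorem~\ref{thm:qbf}, one can compute in polynomial time an instance of the question game that Satisfier wins if and only if $\psi$ is true. Its number of questions is $N=2^d=O(n)$, for an integer $d\geq 3$.
\end{lemma}

\begin{proof}
For $1\leq i\leq n$, {\em stage $i$} consists of three questions $X_i$, $Y_i$ and $E_i$. We add dummy questions until their total number is a power of two and at least $8$. They have no influence on the winner, and we ignore them. Set
$$x_i=m(X_i),\qquad y_i=a(Y_i),\qquad e_i=a(E_i),\qquad y_0=e_0=0.$$
Stage $i$ is {\em correct} if $m(Y_i)=a(X_i)\oplus y_{i-1}$ and $m(E_i)=y_i$. Informally, Satisfier uses $e_i=1$ to report that one of the first $i$ stages is incorrect. We let Falsifier win in exactly the following cases.
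\begin{itemize}
\item[(P1)] For some $i$, stage $i$ is correct, $e_{i-1}=0$ and $e_i=1$.
\item[(P2)] We have $e_n=0$, and some clause of $\varphi$ is false under the values $x_1,y_1,\ldots,x_n,y_n$.
\end{itemize}
For a given $i$ or a given clause, the condition involves at most five questions. It can therefore be expressed by a bounded number of patterns.

Assume that $\psi$ is false. Falsifier asks $X_1,Y_1,E_1,X_2,\ldots$ in this order. She chooses the values $x_i$ so that $\varphi$ ends up false, and the other modes so that every stage is correct. If $e_n=0$, then (P2) holds. Otherwise, (P1) holds for the least $i$ with $e_i=1$.

Assume now that $\psi$ is true. We say that $Y_i$ is asked {\em too early} if it is asked before $X_i$ or, when $i>1$, before $Y_{i-1}$. We say that $E_i$ is asked too early if it is asked before $Y_i$. As long as no question is asked too early, Satisfier answers $0$ to each $X_i$ and each $E_i$. When $Y_i$ is asked, the values $x_1,\ldots,x_i$ and $y_1,\ldots,y_{i-1}$ are known, so he can choose $y_i$ by a strategy that makes $\varphi$ true. If this lasts until the end, neither (P1) nor (P2) holds.

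Otherwise, consider the first question asked too early, and let $i$ be its stage. No $Y_j$ and no $E_j$ with $j\geq i$ was asked before it. From this question on, Satisfier answers $1$ to $E_j$ if $j\geq i$, and $0$ if $j<i$. He also makes stage $i$ incorrect, as follows.
\begin{itemize}
\item If the question is $E_i$, he later chooses $y_i\neq m(E_i)$.
\item If it is $Y_i$, he waits for the last of $X_i$ and $Y_{i-1}$ (for $X_1$, if $i=1$), and answers it so that $a(X_i)\oplus y_{i-1}\neq m(Y_i)$.
\end{itemize}
His other answers are arbitrary. Now (P2) fails because $e_n=1$. Condition (P1) fails because $j=i$ is the only index with $e_{j-1}=0$ and $e_j=1$.
\end{proof}

\section{Blocks}\label{sec:blocks}

Our boards are disjoint unions of identical blocks. Waiter will have two intended ways of offering the vertices of a block, one for each mode. We show that if she follows one of them, Client can write a short message in the block, and that if she does not, he can make the block useless to her.

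\subsection{Lines and certificates}

Fix an integer $d\geq 3$, and let
$$r=\lceil\log_2(d+1)\rceil,\qquad k=3r+q^2.$$

\begin{definition}
A {\em block} is a copy of $\mathbb Z_k\times\{0,\ldots,q-1\}$. The {\em letter} of the vertex $(j,s)$ is $s$. For $j\in\mathbb Z_k$, the {\em $0$-line} and the {\em $1$-line} of index $j$ are respectively
$$\{(j,s):0\leq s<q\}\qquad\text{and}\qquad\{(j-s,s):0\leq s<q\}.$$
\end{definition}

Thus $(j,s)$ lies on the $0$-line of index $j$ and on the $1$-line of index $j+s$. For each {\em mode} $m\in\{0,1\}$, the $m$-lines partition the block into $k$ sets of size $q$, and each line has exactly one vertex with each letter. When $q=2$, the block is a cycle of length $2k$ and the two modes are its two perfect matchings.

For $0\leq i\leq d$, let $w(i)$ be the following word of length $k$: write each of the $r$ binary digits of $i$ three times, then two ones, then $q^2-2$ zeros. Two of these words differ in at least three positions. Each of them contains at least two zeros and at least two ones.

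\begin{definition}
A {\em certificate} of a block is a mode $m$ together with a set that has exactly one vertex on each $m$-line of the block. Its {\em word} is $\sigma=(\sigma_j)_{j\in\mathbb Z_k}$, where $\sigma_j$ is the letter of its vertex on the $m$-line of index $j$.
\begin{itemize}
\item Its {\em mark} is the unique $i$ such that $\sigma$ differs from $w(i)$ in at most one position, and is $0$ if there is no such $i$.
\item Its {\em key} is the parity of the sum of the letters of $\sigma$.
\end{itemize}
\end{definition}

A block has $2q^k$ certificates. If Waiter offers all the $m$-lines of a block, then Client ends up owning a certificate of mode $m$, whatever he does.

\subsection{Regular blocks}

A block is {\em regular} as long as all the offers that have met it are lines of this block, all of the same mode. An offer {\em disturbs} a block if the block is regular before this offer and is not regular after it. In particular, an offer that meets several blocks disturbs all the regular ones among them. A block is {\em untouched} if none of its vertices is claimed, and {\em complete} if all are. The first offer that meets a block {\em opens} it.

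In a regular block, Client's {\em standard answers} are the following. When the block is opened, he chooses an integer $i\in\{0,\ldots,d\}$. Whenever the line of index $j$ is offered, he takes the vertex with letter $w(i)_j$, unless this is the last line of the block to be offered. On the last line, he chooses a bit $\kappa$, and takes the letter $0$ or $1$ so that the sum of his letters has parity $\kappa$.

\begin{lemma}\label{lem:standard}
Consider a complete regular block in which the offers were $m$-lines and Client gave standard answers. Then Client owns exactly one certificate of this block. It has mode $m$, mark $i$ and key $\kappa$.
\end{lemma}

\begin{proof}
Client's $k$ vertices form a certificate of mode $m$, mark $i$ and key $\kappa$. Its word is binary and not constant, so it contains both $10$ and $01$ when read cyclically. If $m=0$, the factor $10$ gives two vertices $(j,1)$ and $(j+1,0)$, which lie on the same $1$-line. If $m=1$, the factor $01$ gives two vertices $(j,0)$ and $(j,1)$, which lie on the same $0$-line. Hence these $k$ vertices do not form a certificate of mode $1-m$.
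\end{proof}

In this situation, we speak of the mode, the mark and the key of the block. The timing is important. Client chooses the mark after seeing the mode, and he keeps the choice of the key until the block is completed.

\subsection{Disturbed blocks}

\begin{lemma}\label{lem:spoil}
Suppose that an offer $O$ disturbs a block $B$. Then Client has a way of answering $O$, and all later offers that meet $B$, such that he never owns a certificate of $B$.
\end{lemma}

When Client answers in this way, we say that he {\em spoils} $B$.

\begin{proof}
If an offer meets $B$ without being contained in $B$, Client takes a vertex outside $B$. Each of his vertices in $B$ then comes from an offer contained in $B$. Since $|B|=kq$, he gets at most $k$ vertices of $B$. If some offer meets $B$ without being contained in it, he gets fewer than $k$, and we are done. We may thus assume that every offer meeting $B$ is contained in $B$. Client {\em kills} a mode $m$ if he owns two vertices of the same $m$-line. As he gets only $k$ vertices, it is enough for him to kill both modes.

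A line is {\em intact} if all its vertices are unclaimed. An {\em $m$-trap} is an unclaimed vertex on an $m$-line where Client already owns a vertex. Taking an $m$-trap kills the mode $m$. Every vertex is eventually offered, so Client can always obtain one chosen unclaimed vertex by waiting for it.

\begin{claim}\label{cl:traps}
Let $z$ be a $(1-m)$-trap whose $m$-line $D$ is intact. Client can kill both modes in each of the following cases:
\begin{enumerate}
\item the current offer meets $D$ and is different from $D$;
\item there is an $m$-trap $x$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Consider the first case. If $z$ is offered, Client takes it and kills the mode $1-m$. Some vertex of $D$ remains unclaimed. It is now an $m$-trap, and he takes it later. If $z$ is not offered, he takes a vertex of $D$, and later takes $z$, which kills both modes.

In the second case, $x\notin D$ because $D$ is intact. Client waits for the first offer that meets $D\cup\{x\}$. If this offer is $D$, he takes $z$, and later $x$. If it misses $D$, he takes $x$, and later $z$. Otherwise, the first case applies.
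\end{proofclaim}

Assume first that $B$ was opened before $O$. The earlier offers meeting $B$ were $t$ lines of some mode $m$, with $0<t<k$, and $O$ is not an $m$-line. All the other $m$-lines are intact. Hence any answer to $O$ creates an $m$-trap. If the mode $1-m$ is already killed, Client takes this trap later and we are done.

Otherwise, his $t$ vertices lie on $t$ distinct $(1-m)$-lines. One of these lines contains an unclaimed vertex $z$. Indeed, if not, they would cover exactly the $tq$ claimed vertices of $B$. The set of claimed vertices would then be both a union of $0$-lines and a union of $1$-lines. Since the $1$-line of index $j+1$ meets the $0$-lines of indices $j$ and $j+1$, such a set is empty or equal to $B$, contradicting $0<t<k$. Thus $z$ is a $(1-m)$-trap, and its $m$-line $D$ is intact. If $O$ meets $D$, the first case of Claim~\ref{cl:traps} applies. If not, Client answers $O$ arbitrarily, and the second case applies.

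Assume now that $O$ opens $B$. Then $O$ is not a line. It meets at most $q$ of the $k\geq q^2$ lines of mode $0$. So there is an index $j$ such that $O$ meets the $0$-line of index $j$ and misses those of indices $j-1,\ldots,j-q+1$. Client takes the vertex $(j,s)$ of $O$ with $s$ as small as possible. Since $O$ is not a line, this creates both a $0$-trap and a $1$-trap.
\begin{itemize}
\item If $s<q-1$, let $z=(j+s-q+1,q-1)$. It lies on the same $1$-line as $(j,s)$, and its $0$-line is intact by the choice of $j$. The second case of Claim~\ref{cl:traps} applies with $m=0$.
\item If $s=q-1$, then $z=(j,0)$ is not in $O$, so it is a $0$-trap. The other vertices of its $1$-line lie on the $0$-lines of indices $j-1,\ldots,j-q+1$, so this $1$-line is intact. The second case of Claim~\ref{cl:traps} applies with $m=1$. \qedhere
\end{itemize}
\end{proof}

Client can only be sure of spoiling one block at a time, and while doing so he loses control of the blocks that share an offer with it. The construction of the next section is designed so that one spoiled block is always enough.

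\section{Hardness of Waiter-Client games}\label{sec:hard}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
For every $b\geq 1$, deciding the winner of the Waiter-Client game with bias $b$ is \PSPACE-complete. This holds even for $K$-uniform hypergraphs $(X,\F)$ with $K=O(\log\log|X|)$.
\end{theorem}

\subsection{Definition of the hypergraph}

Let $I$ be an instance of the question game with $N=2^d$ questions, $d\geq 3$, and set of patterns $\Pat$. Take a complete binary tree of depth $d$ whose leaves are the questions. The board of the hypergraph $H(I)$ is the disjoint union of $2N-1$ blocks, one for each node of the tree. We identify each node with its block.

\begin{definition}\label{def:H}
Choose six distinct nodes, one of which is the root, and one certificate of each. Let $i$ be the mark of the certificate of the root. The union of the six certificates is a winning set of $H(I)$ if one of the following holds, where modes, marks and keys refer to the chosen certificates.
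\begin{itemize}
\item[(W1)] We have $i=d$, the five other nodes are leaves, and assigning to each of them its mode and the parity of its mark gives a pattern of $\Pat$.
\item[(W2)] We have $i<d$, and the chosen nodes include a node of depth less than $i$ with mark $i$, and its two children, both with marks different from $i$.
\item[(W3)] We have $i<d$, and the chosen nodes include a node $v$ of depth $i$ with mark $i$, and its two children, and the mode of $v$ is the sum modulo $2$ of the keys of these children.
\end{itemize}
There are no other winning sets.
\end{definition}

In (W2) and (W3), the nodes that are not mentioned only serve to make the hypergraph uniform.

Informally, Waiter is expected to play each internal node after its two children, and to prove that she did so by choosing its mode according to their keys. The mark $d$ at the root means that Client has no complaint, and then the question game decides the winner. A mark $i<d$ means that he accuses a node of depth $i$. He must mark a path from the root down to that node, or he loses by (W2). The accusation must be justified, or he loses by (W3).

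The next theorem states that the construction works. Its proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:equiv}
Waiter wins on $H(I)$ if and only if Falsifier wins $I$. Moreover, Client can always avoid owning a winning set before the last round.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in \PSPACE{} was noted in Section~\ref{sec:prelim}. Given a formula $\psi$, let $I$ be the instance provided by Lemma~\ref{lem:question}. By Theorem~\ref{thm:equiv}, Client wins on $H(I)$ if and only if $\psi$ is true.

The hypergraph $H(I)$ has $(2N-1)kq\geq N$ vertices. It is $K$-uniform, with
\begin{equation}\label{eq:rank}
K=6k=18\lceil\log_2(d+1)\rceil+6q^2=O(\log\log N).
\end{equation}
Definition~\ref{def:H} involves at most $(2N)^5(2q^k)^6$ choices, and $q^k=d^{O(1)}$. Hence $H(I)$ can be computed in polynomial time, and Theorem~\ref{thm:qbf} gives the result.
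\end{proof}

\subsection{Dependence on the rank}

For $b=1$, the algorithm of~\cite{GOTT} finds the winner on a hypergraph $H$ of rank $K$ in time $f(K)\cdot|H|^{O(1)}$. The function $f$ has to grow very fast.

\begin{corollary}
Assume the Exponential Time Hypothesis. For every $b\geq 1$, no algorithm decides the Waiter-Client game with bias $b$ on hypergraphs $H$ of rank $K$ in time $2^{2^{2^{o(K)}}}\cdot|H|^{O(1)}$.
\end{corollary}

\begin{proof}
An instance of {\sc 3-SAT} on $y_1,\ldots,y_n$ is a formula $\psi$ in which the variables $x_i$ do not occur. Our reduction turns it into a hypergraph of size $n^{O(1)}$ and rank $K=O(\log\log n)$. Then $2^{o(K)}=(\log n)^{o(1)}$, so such an algorithm would solve {\sc 3-SAT} in time $2^{n^{o(1)}}$.
\end{proof}

\begin{corollary}
For every $b\geq 1$ and every large enough $K$, there is a hypergraph of rank at most $K$ on which Waiter wins with bias $b$, but needs $2^{2^{\Omega(K)}}$ rounds to do so.
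\end{corollary}

\begin{proof}
Let $r=\lfloor (K-6q^2)/18\rfloor$ and $d=2^r-1$. Let $I$ have $2^d$ questions and all possible patterns, so that Falsifier wins. By~\eqref{eq:rank}, the rank of $H(I)$ is at most $K$. By Theorem~\ref{thm:equiv}, Waiter wins, and Client can make her use all the $(2^{d+1}-1)k$ rounds.
\end{proof}

\subsection{The domination game}

Consider the following version of the domination game on a graph. In each round, Staller offers two unclaimed vertices. Dominator takes one of them and Staller gets the other. If a single vertex remains, it goes to Dominator. Dominator wins if his vertices form a dominating set. Thus Staller wins exactly when she owns a closed neighborhood. The version in which Dominator makes the offers is considered in~\cite{BCHM}.

We obtain hardness on the same two classes as in the Maker-Breaker and Maker-Maker conventions~\cite{MBD,MMD}.

\begin{corollary}
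The domination game in which Staller makes the offers is \PSPACE-complete on split graphs and on bipartite graphs.
\end{corollary}

\begin{proof}
Membership in \PSPACE{} follows as before. Let $(X,\F)=H(I)$, constructed with $b=1$. Then $|X|$ is even and $\F\neq\emptyset$. By Observation~\ref{obs:swap}, we may consider that Waiter tries to own a winning set herself.

For each $S\in\F$, add two vertices $u_S$ and $u'_S$, both with neighborhood $S$. Let $G_1$ be the split graph obtained by making $X$ a clique. Let $G_2$ be the bipartite graph obtained by adding instead an independent set $Z$ of $|X|+1$ vertices, each with neighborhood $X$.

If Waiter wins on $(X,\F)$, then Staller follows her strategy in either graph until she owns some $S\in\F$. She then offers $\{u_S,u'_S\}$ and obtains a closed neighborhood.

If Client wins, then Dominator answers the offers contained in $X$ by Client's strategy. These offers are pairwise disjoint, so they form a legal beginning of a play on $(X,\F)$. From any other offer, he takes a vertex of $X$ if there is one, and otherwise a vertex of $Z$ if there is one. Staller's vertices in $X$ all come from offers contained in $X$, so she never owns a member of $\F$. In $G_1$, every closed neighborhood contains a member of $\F$, so Dominator wins. In $G_2$, every closed neighborhood contains a member of $\F$ or contains $Z$. At most $|X|$ vertices of $Z$ are offered together with a vertex of $X$, so Dominator gets a vertex of $Z$ and wins as well.
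\end{proof}

\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:proof}

We first turn a strategy of Falsifier into a strategy of Waiter. We then turn a strategy of Satisfier into a strategy of Client, which also gives the last assertion of the theorem.

\subsection{The direct part}

\begin{lemma}\label{lem:direct}
If Falsifier wins $I$, then Waiter wins on $H(I)$.
\end{lemma}

\begin{proof}
Waiter starts with the leaves and follows a winning strategy of Falsifier. To ask a question with mode $m$, she offers all the $m$-lines of the corresponding leaf. Client obtains a certificate of mode $m$, and she reads the parity of its mark as Satisfier's answer. She then plays the internal nodes by decreasing depth. For each of them, she offers all its $m$-lines, where $m$ is the sum modulo $2$ of the keys of the certificates obtained in its children.

This gives one certificate owned by Client in each node. Let $i$ be the mark at the root. If $i=d$, then Client owns a set of type (W1), because Falsifier has won. If $i<d$, let $v$ be a deepest node among those of depth at most $i$ that have mark $i$. The root is such a node, so $v$ exists. If $v$ has depth less than $i$, then neither of its children has mark $i$, and Client owns a set of type (W2). Otherwise, he owns a set of type (W3).
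\end{proof}

\subsection{The converse part}

Fix any strategy of Satisfier in $I$. We derive from it a strategy of Client against arbitrary offers. The idea is that Client accuses one node at a time, and changes his accusation only for a node strictly closer to the root. He keeps control of all the nodes down to the depth of the accused node, and watches its two children. What happens elsewhere will not matter.

\subsubsection{The strategy of Client}

Client maintains an integer $h$, initially equal to $d$. When $h<d$, he also has an {\em accused} node $c$ of depth $h$, and possibly a {\em target}, which is a child of $c$.

If the root is ever disturbed, Client spoils it for the rest of the game. Every winning set contains a certificate of the root, so by Lemma~\ref{lem:spoil} he never owns a winning set. We assume from now on that the root is never disturbed.

When he receives an offer $O$, Client applies the first of the following rules whose condition holds, if there is one.
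\begin{itemize}
\item[(R1)] {\em The offer disturbs a node of depth at most $h$.} Let $u$ be such a node of minimum depth. The parent of $u$ becomes the accused node, $h$ becomes the depth of this parent, and $u$ becomes the target.
\item[(R2)] {\em The offer opens a node $v$ of depth less than $h$, and a child of $v$ is not complete.} Then $v$ becomes the accused node, $h$ becomes its depth, and there is no target.
\item[(R3)] {\em There is an accused node $c$ and no target, and the offer disturbs a child of $c$.} One such child becomes the target.
\end{itemize}
He then answers $O$, using the updated values.
\begin{itemize}
\item If $O$ meets the target, he answers so as to spoil the target.
\item If $O$ is a line of a node that remains regular, he gives the standard answer.
\item In all other cases, he answers arbitrarily.
\end{itemize}
The first two cases are disjoint, since a line lies in a single block and the target is not regular. In particular, a node receives standard answers for as long as it is regular. It remains to say how Client chooses the marks and the keys.

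\paragraph{Marks.} When a leaf is opened by one of its $m$-lines, Client considers that Falsifier has asked this question with mode $m$, and uses Satisfier's answer as the mark. When an internal node is opened by one of its lines, he chooses the mark $h$ if this node is the accused node or one of its ancestors, and the mark $d$ otherwise.

\paragraph{Keys.} Suppose that the last line of a regular node $u$ is offered. If $u$ is a child of the accused node $c$, if $c$ has been opened, and if the other child of $c$ is regular and complete, then Client chooses the key of $u$ so that the sum modulo $2$ of the two keys differs from the mode of $c$. Otherwise, he chooses the key $0$.

\subsubsection{Invariants}

Note that $h$ never increases, and that it decreases at each new accusation.

\begin{lemma}\label{lem:inv}
The following properties hold after each round.
\begin{enumerate}
\item Every node of depth at most $h$ is regular.
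\item If a node of depth less than $h$ has been opened, then both its children were complete before it was opened.
\item If there is an accused node $c$, then $c$ and all its ancestors were untouched before the round in which $c$ was accused.
\item If there is a target, then Client has been spoiling it since the offer that disturbed it.
\item If there is an accused node $c$ and no target, then both children of $c$ are regular, and one of them was not complete when $c$ was opened.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties hold at the start. Assume that they hold before an offer $O$.

If $O$ disturbs a node of depth at most $h$, then (R1) makes $h$ smaller than the depth of every node disturbed by $O$. This preserves Property~1.

For Property~2, suppose that $O$ opens a node $v$ whose depth is less than the new value of $h$. By Property~1, $v$ remains regular. So $O$ is a line of $v$ and disturbs no node, and (R1) was not applied. If a child of $v$ had not been complete, then (R2) would have made $h$ equal to the depth of $v$, a contradiction.

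For Property~3, suppose that $c$ is accused in this round. Under either (R1) or (R2), the depth of $c$ is less than the previous value of $h$, and $c$ has a child that was not complete before the round. By Property~2, $c$ was untouched. In particular, $c$ was not complete, so its parent was untouched for the same reason, and so on up to the root.

A node can only become the target in the round in which it is disturbed, which gives Property~4.

Finally, if there is an accused node $c$ and no target, then $c$ was accused by (R2). So one of its children was not complete when $c$ was opened. Before that round, the children of $c$ had depth at most $h$, and were regular by Property~1. The offer of that round was a line of $c$, and did not meet them. Had one of them been disturbed later, the rules would have produced a target or a new accused node. This gives Property~5.
\end{proof}

\begin{lemma}\label{lem:accuse}
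If some node is accused during the game, then Client never owns a winning set.
\end{lemma}

\begin{proof}
Consider the end of the game, when all the nodes are complete. Let $c$ be the last accused node, and let $h<d$ be its depth. By Property~1 and Lemma~\ref{lem:standard}, Client owns exactly one certificate of each node of depth at most $h$, and it has the mark that he chose.

Among these nodes, those with mark $h$ are exactly $c$ and its ancestors. Indeed, by Property~3, $c$ and its ancestors were opened while $c$ was the accused node, so they received the mark $h$. Any other node of depth at most $h$ received either the mark $d$, or the depth of a node accused before $c$. Both are larger than $h$.

In particular, the root has mark $h$, so Client owns no set of type (W1). A node of depth less than $h$ with mark $h$ is an ancestor of $c$, and thus has a child with mark $h$. So he owns no set of type (W2). A set of type (W3) would have to contain the certificate of $c$, and certificates of its two children whose keys add up to the mode of $c$ modulo $2$. There are two cases.
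\begin{itemize}
\item If there is a target, then by Property~4 and Lemma~\ref{lem:spoil}, Client owns no certificate of this child of $c$.
\item If there is no target, then by Property~5 both children are regular, and Client owns exactly one certificate of each. Moreover, the child that was completed last was completed after $c$ had been accused and opened. Client then chose its key so that the sum of the two keys differs from the mode of $c$.
\end{itemize}
In both cases, he owns no set of type (W3).
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let Client follow the strategy above. If the root is disturbed or some node is accused, he never owns a winning set, by Lemmas~\ref{lem:spoil} and~\ref{lem:accuse}. Consider a play in which neither happens, so that $h=d$ throughout.

By Property~1 of Lemma~\ref{lem:inv}, all the nodes stay regular. By Property~2, the root is opened only when all the other nodes are complete. Client therefore owns no certificate of the root before the last round, which proves the last assertion of the theorem.

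At the end of this play, Client owns exactly one certificate of each node by Lemma~\ref{lem:standard}, and the root has mark $d$. So he can only own a winning set of type (W1). The modes and marks of the leaves are the modes and answers of a play of $I$ in which Satisfier followed the fixed strategy. If Satisfier wins $I$, we take this strategy to be a winning one. Then no pattern appears, and Client wins. Together with Lemma~\ref{lem:direct}, this proves the theorem.
\end{proof}

\end{document}
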